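\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\title[The RFR$p$ combination theorem]
{A short proof of the combination theorem for RFR$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\mC{\mathcal{C}}
\newcommand\mL{\mathcal{L}}
\newcommand\mP{\mathcal{P}}
\newcommand\mX{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\begin{abstract}
We give a short proof of the combination theorem of Koberda and Suciu for
residually finite rationally $p$ (RFR$p$) groups. It consists of a signed count
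of edges in the Bass--Serre tree, applied to one shortest segment. We then use the
same count to simplify the principal application of the theorem: a class of graph
manifolds, which includes the boundary manifolds of line arrangements in $\C^2$,
has RFR$p$ fundamental groups for all primes $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

In this paper, we reprove the main result of Koberda and Suciu \cite{KS}, a
combination theorem for RFR$p$ groups, along with its applications to graph
manifolds and plane curves. We rely on basic Bass--Serre theory and elementary
topology, and we assume no result from \cite{KS}. Statement numbers from that paper
refer to its arXiv version.

\subsection{RFR$p$ groups}
\label{subsec:rfrp}
Fix a prime $p$. The \emph{standard filtration} of a group $G$ is the chain of
characteristic subgroups given by $G_1=G$ and
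\begin{equation}
\label{eq:filt}
G_{i+1}=\{g\in G_i \mid \phi(g)\in p\Z \text{ for all } \phi\in\Hom(G_i,\Z)\}.
\end{equation}
Their cosets form a basis for the \emph{RFR$p$ topology}, in which a subgroup $H$
has closure $\overline{H}=\bigcap_i G_iH$. We put $\rad_p(G)=\bigcap_i G_i$. A
finitely generated group is \emph{RFR$p$} if this radical is trivial. The notion
was introduced in \cite{KS} as a refinement of Agol's RFRS condition \cite{Agol}.

\subsection{The combination theorem}
\label{subsec:comb}
Our first goal is the following result.

\begin{thm}[{\cite[Theorems 1.3 and 6.1]{KS}}]
\label{thm:comb}
Let $G$ be the fundamental group of a finite connected graph of finitely generated
groups. Suppose that for every vertex $v$:
\begin{enumerate}
\item \label{c1} The vertex group $G_v$ is RFR$p$.
\item \label{c2} The topology which $G_v$ inherits from the RFR$p$ topology of $G$
is its own RFR$p$ topology.
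\item \label{c3} The images in $G_v$ of the incident edge groups are closed in the
RFR$p$ topology of $G_v$.
\end{enumerate}
Then $G$ is RFR$p$.
\end{thm}

The theorem has since been applied to graph products; see \cite{HWY}. The only
earlier proof we know is the original one. It follows a loop up a tower of graphs
of spaces, and runs a lexicographic induction on the number of edge spaces crossed
and the number of backtracks. It also requires knowing beforehand that free groups
are RFR$p$. Related criteria for other residual properties are proved by passing to
graphs of finite groups \cite{Hempel,AF}, a route which is not directly available
here, since RFR$p$ groups are torsion-free.

We argue instead with a closest pair of vertices of the Bass--Serre tree which lie
in the same orbit of every $G_i$. Counting edges modulo $p$ shows that the first
edge between them has a translate further along the segment. Minimality forces the
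translating element to fix a vertex, and the hypotheses rule this out. There are no
normal forms or lifts of loops to keep track of, and the case of free groups comes
out as a corollary.

The ingredients have precedents. That closed edge groups prevent backtracking in
the underlying graphs of finite covers is the idea behind the proof in \cite{KS}.
Bridson and Howie \cite{BH} use separability in a similar way, to isolate an edge
on the axis of a hyperbolic element. Our minimal choice is modeled on the shortest
loop argument for free groups in \cite{Ko} and \cite[Proposition 4.1]{KS}. What we
add is that, when this choice is made in the tree for all levels of the filtration
at once, it proves the whole theorem.

\subsection{Graph manifolds}
\label{subsec:graph}
Following \cite{KS}, let $\mX$ be the class of compact graph manifolds $M$ with the
properties below, whose terms are explained in \S\ref{subsec:conventions}.
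\begin{itemize}
\item The underlying graph is finite, connected and bipartite, with parts $\mP$ and
$\mL$. Every vertex manifold $M_v$ is the product of a compact orientable surface
with boundary and a circle, and every gluing is a flip.
\item For $L\in\mL$, the manifold $M_L$ meets $\partial M$ and has Euler number zero.
\item For $P\in\mP$, the manifold $M_P$ misses $\partial M$ and has nonzero Euler
number, and $\deg P\ge 2$.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.5]{KS}}]
\label{thm:graph}
If $M\in\mX$, then $\pi_1(M)$ is RFR$p$ for every prime $p$.
\end{thm}

The work lies in checking hypothesis \eqref{c2}. In \cite[\S9]{KS} this involves
computing $H_1(M,\Z)$, inserting covers of girth at least six into the tower, and
splitting off the integral homology of the vertex manifolds. We need none of these
steps, the last of which can in fact fail (Example \ref{ex:nonsplit}). We extend
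rational cohomology classes from the pieces of type $\mP$ by solving one linear
equation per piece. The pieces of type $\mL$ need no such treatment, because we
apply Theorem \ref{thm:comb} to a splitting over cyclic groups.

\subsection{Plane curves}
\label{subsec:curves}
The \emph{boundary manifold} $M_\mC$ of a reduced algebraic curve $\mC\subset\C^2$
is the part of the boundary of a regular neighborhood of $\mC$ lying in a large
ball. As in \cite{KS}, a singularity has \emph{type $\mathrm{A}$} if its germ is
isomorphic to a union of lines through a point.

\begin{thm}[{\cite[Theorem 1.7]{KS}}]
\label{thm:curve}
Suppose that $\mC$ has only type $\mathrm{A}$ singularities, and that its
irreducible components are smooth and transverse to the line at infinity. Then
$\pi_1(M_\mC)$ is RFR$p$ for every prime $p$ and every choice of basepoint.
\end{thm}

\section{The RFR$p$ topology}
\label{sect:top}

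We record here two formal properties of the filtration \eqref{eq:filt}; compare
\cite[\S2.2]{KS} and \cite[Lemma 3.9]{HW}. They will be used for the applications.

\begin{lem}
\label{lem:formal}
Let $G$ and $H$ be groups.
\begin{enumerate}
\item \label{f1} Every homomorphism $f\colon G\to H$ satisfies $f(G_i)\le H_i$ for
all $i$. In particular, $f$ is continuous.
\item \label{f2} A retract of an RFR$p$ group is closed in it, and inherits from it
its own RFR$p$ topology.
\end{enumerate}
\end{lem}

\begin{proof}
If $f(G_i)\le H_i$, then every homomorphism $H_i\to\Z$ pulls back to $G_i$, and so
$f(G_{i+1})\le H_{i+1}$. This proves \eqref{f1}. If $r\colon G\to H$ is a
retraction, then $r$ and the inclusion are both continuous, so the two topologies
on $H$ agree. When $G$ is Hausdorff, $H=\{g\mid r(g)=g\}$ is closed.
\end{proof}

\begin{remark}
The definition in \cite{KS} asks for some chain $G=K_1\rhd K_2\rhd\cdots$ with
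trivial intersection, in which $K_i/K_{i+1}$ is an elementary abelian $p$-quotient
of $H_1(K_i,\Z)/\text{torsion}$. For finitely generated $G$ this agrees with ours.
Indeed, $G_i/G_{i+1}$ is such a quotient, and for any such chain, $G_i\le K_i$
implies $G_{i+1}=(G_i)_2\le (K_i)_2\le K_{i+1}$.
\end{remark}

\section{The combination theorem}
\label{sect:comb}

In this section, we prove a statement about groups acting on trees, and read off
Theorem \ref{thm:comb}.

\subsection{Counting edges}
Let a group $G$ act on a tree $T$ without inversions. We write $[x,y]$ for the
segment between two vertices. Edges are oriented, and we say that an edge
\emph{lies in} a segment whichever way it points.

\begin{lem}
\label{lem:count}
Let $x\neq y$ be vertices with $y\in G_{i+1}x$, and let $e$ be the first edge of
$[x,y]$, running from $x$ to $v$. Then $ge$ lies in $[v,y]$ for some $g\in G_i$.
\end{lem}

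\begin{proof}
Let $c(a,b)$ be the number of edges of the orbit $G_ie$ in $[a,b]$ which point
towards $b$, minus the number which point towards $a$. The function $c$ is
$G_i$-invariant, and $c(a,b)+c(b,b')=c(a,b')$ because $T$ is a tree. Hence
$g\mapsto c(x,gx)$ is a homomorphism $G_i\to\Z$. By \eqref{eq:filt}, the prime $p$
divides $c(x,y)=1+c(v,y)$, so $c(v,y)\neq 0$.
\end{proof}

\subsection{A shortest segment}
The next result needs no finiteness assumption on $G$ or on the action.

\begin{thm}
\label{thm:tree}
Suppose that for every edge $e$ of $T$ and each endpoint $v$ of $e$,
\begin{equation}
\label{eq:local}
\overline{\Stab(e)}\cap\Stab(v)=\Stab(e).
\end{equation}
Then no two distinct vertices lie in the same $G_i$-orbit for all $i$. In
particular, $\rad_p(G)$ acts trivially on $T$.
\end{thm}

\begin{proof}
Otherwise, choose such a pair $x\neq y$ at minimal distance, and let $e$ be the
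first edge of $[x,y]$, running from $x$ to $v$. For each $i$, Lemma
\ref{lem:count} gives $g_i\in G_i$ such that $g_ie$ lies in $[v,y]$. This segment
is finite and the groups $G_i$ are nested, so we may arrange that $g_ie=g_1e$ for
all $i$. Then $g_1\in G_i\Stab(e)$ for all $i$, that is,
$g_1\in\overline{\Stab(e)}$.

The vertices $v$ and $g_1v=g_iv$ lie in the same $G_i$-orbit for all $i$, and both
belong to $[v,y]$. By minimality, $g_1v=v$. Now \eqref{eq:local} gives $g_1e=e$,
which is absurd, since $e$ does not lie in $[v,y]$.
\end{proof}

We recall from \cite[\S I.5]{Serre} that the fundamental group of a graph of groups
acts without inversions on a tree, with the given graph as quotient. For each
vertex of the tree and each edge at that vertex, the pair of stabilizers is
conjugate to a vertex group and the image in it of an incident edge group.

\begin{proof}[Proof of Theorem \ref{thm:comb}]
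By \eqref{c2} and \eqref{c3}, edge groups are closed in the adjacent vertex groups
for the topology inherited from $G$. Conjugation preserves each $G_i$, so
\eqref{eq:local} holds throughout the Bass--Serre tree. By Theorem \ref{thm:tree},
$\rad_p(G)$ lies in a vertex group $G_v$. Finally, \eqref{c2} and \eqref{c1} give
$\rad_p(G)\cap G_v=\rad_p(G_v)=\{1\}$.
\end{proof}

\begin{remark}
The version for graphs of spaces, \cite[Theorem 6.1]{KS}, allows the maps from edge
groups to vertex groups to have kernels. This case is covered too. The topology
pulled back along $G_v\to G$ is Hausdorff by \eqref{c1} and \eqref{c2}, so that map
is injective. The two maps out of an edge group become conjugate in $G$, and
therefore have the same kernel. Dividing the edge group by this kernel changes
neither $G$ nor the hypotheses.
\end{remark}

\begin{cor}
\label{cor:free}
If $F$ is a finitely generated free group, then $F$ and $F\times\Z$ are RFR$p$.
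\end{cor}

\begin{proof}
The group $F$ acts freely on its Cayley tree, so \eqref{eq:local} holds and
$\rad_p(F)=\{1\}$. By Lemma \ref{lem:formal}, the radical of $F\times\Z$ projects
trivially to both factors.
\end{proof}

\section{Applying the combination theorem to graph manifolds}
\label{sect:graph}

We turn to Theorem \ref{thm:graph}. Throughout this section, $M\in\mX$ and
$G=\pi_1(M)$, and $X_i\to M$ is the finite cover with fundamental group $G_i$.

\subsection{Framings and covers}
\label{subsec:conventions}
Write $M_v=S_v\times S^1$, with $S_v$ connected and oriented, and let $t_v$ be the
class of the fiber. A boundary torus $\sigma$ of $M_v$ is either glued to another
vertex manifold or is \emph{free}, meaning that it lies in $\partial M$. Let
$s_\sigma\in H_1(\sigma,\Z)$ be the class of the oriented boundary curve of
$S_v\times\{1\}$ in $\sigma$. The torus carries a \emph{framing}, which is a class
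\[
b_{v,\sigma}=s_\sigma+m_\sigma t_v,\qquad m_\sigma\in\Z.
\]
The \emph{Euler number} of $M_v$ is $k_v=\sum_\sigma m_\sigma$. Equivalently,
$\sum_\sigma b_{v,\sigma}=k_vt_v$ in $H_1(M_v,\Z)$, as in \cite[\S7.5]{KS}. A
gluing of $M_P$ to $M_L$ along $\sigma$ is a \emph{flip} if
\begin{equation}
\label{eq:flip}
b_{P,\sigma}=\pm t_L\quad\text{and}\quad b_{L,\sigma}=\pm t_P.
\end{equation}
The signs will play no role. Note that $t_L,t_P$ is then a basis of
$H_1(\sigma,\Z)$.

If $v$ is not isolated, then $S_v$ has at least two boundary circles. So the gluing
tori are $\pi_1$-injective, and $G$ is the fundamental group of a graph of groups
with vertex groups $G_v=\pi_1(M_v)$. Let $T$ be its Bass--Serre tree.

A \emph{piece} of $X_i$ is a component of the preimage of some $M_v$, and it has
type $\mP$ or $\mL$ according to $v$. The pieces and the tori between them are the
vertices and edges of $G_i\backslash T$. If a torus $\tau\subset X_i$ covers
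$\sigma$, we identify $H_1(\tau,\Q)$ with $H_1(\sigma,\Q)$ by the covering map, and
write $s_\tau$, $m_\tau$, $b_{v,\tau}$ for $s_\sigma$, $m_\sigma$, $b_{v,\sigma}$.
The restriction of a cohomology class $\alpha$ to $\tau$ is denoted $\alpha_\tau$.

\subsection{Extending cohomology classes}
On a single piece, boundary values can be prescribed subject to one equation.

\begin{lem}
\label{lem:piece}
Let $N$ be a piece covering $M_v$. There are positive integers $n$ and $n_\tau$,
where $\tau$ runs over the boundary tori of $N$, with the following property.
Whenever $a,y_\tau\in\Q$ satisfy
\begin{equation}
\label{eq:balance}
\sum_\tau n_\tau y_\tau=n\,k_v\,a,
\end{equation}
there is an $\alpha\in H^1(N,\Q)$ with $\alpha_\tau(t_v)=a$ and
$\alpha_\tau(b_{v,\tau})=y_\tau$ for all $\tau$.
\end{lem}

\begin{proof}
The piece $N$ is a circle bundle over the cover $\Sigma\to S_v$ determined by the
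image of $\pi_1(N)$ in $\pi_1(S_v)$. Let $n$ be the degree of this cover, and
$n_\tau$ its degree on the boundary circle below $\tau$. Then
$\sum n_\tau m_\tau=nk_v$, so by \eqref{eq:balance} the numbers
$n_\tau(y_\tau-am_\tau)$ add up to zero. They are therefore the values of some
class in $H^1(\Sigma,\Q)$ on the oriented boundary circles. Its pullback $\eta$ to
$N$ has $\eta_\tau(t_v)=0$ and $\eta_\tau(s_\tau)=y_\tau-am_\tau$. The class
$\theta$ of the map $N\to S_v\times S^1\to S^1$ has $\theta_\tau(t_v)=1$ and
$\theta_\tau(s_\tau)=0$. Take $\alpha=\eta+a\theta$.
\end{proof}

We now assemble such classes. Letting free boundary tori absorb the constraints is
a familiar device for graph manifolds; compare \cite{WY} and \cite[Lemma 9.1]{KS}.

\begin{lem}
\label{lem:extend}
Let $N$ be a piece of $X_{i+1}$ of type $\mP$, and let $\phi\in H^1(N,\Q)$ be
pulled back from the piece of $X_i$ below $N$. Then $\phi$ extends to $X_{i+1}$.
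\end{lem}

\begin{proof}
We first attach a number $a_K$ to each piece $K\subset X_{i+1}$ covering some
$M_L$, $L\in\mL$. Set $a_K=\phi_\tau(t_L)$ if $K$ meets $N$ along a torus $\tau$,
and $a_K=0$ if $K$ misses $N$. The choice of $\tau$ does not matter. Indeed, two
distinct such tori $\tau,\tau'$ form a cycle of length two in
$G_{i+1}\backslash T$. It lifts to a segment of length two in $T$ whose ends lie in
one $G_{i+1}$-orbit. By Lemma \ref{lem:count}, $\tau$ and $\tau'$ have the same
image in $X_i$, and so $\phi_\tau=\phi_{\tau'}$.

Keep the class $\phi$ on $N$, and choose a class $\alpha$ on each remaining piece
by Lemma \ref{lem:piece}, in the following order.
\begin{enumerate}
\item On a piece of type $\mP$, require $\alpha_\tau(t_L)=a_K$ for every boundary
torus $\tau$, where $K$ is the piece across $\tau$. By \eqref{eq:flip}, this
prescribes the $y_\tau$. The Euler number is nonzero, so \eqref{eq:balance} can be
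solved for $a$.
\item On a piece $K$ of type $\mL$, take $a=a_K$. On every glued torus $\tau$,
require $\alpha_\tau(t_P)$ to match the class already chosen across $\tau$. By
\eqref{eq:flip}, this prescribes $y_\tau$ for the glued tori. Since $K$ has a free
torus, the remaining $y_\tau$ can be chosen to satisfy \eqref{eq:balance}.
\end{enumerate}
On every gluing torus, the classes from the two sides agree on the basis $t_L,t_P$.
By the Mayer--Vietoris sequence, they are all restrictions of one class on
$X_{i+1}$.
\end{proof}

\subsection{The induced topology}
The denominators introduced in Lemma \ref{lem:extend} only cost a few more steps
of the filtration.

\begin{prop}
\label{prop:induced}
For $P\in\mP$, the group $A=G_P$ inherits its own RFR$p$ topology from $G$.
\end{prop}

\begin{proof}
The inclusion is continuous, so we must show that each $A_j$ contains some
$A\cap G_i$. This is clear for $j=1$. Suppose that $A\cap G_i\le A_j$, and let
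$\phi\in\Hom(A_j,\Z)$. The groups $A\cap G_{i+1}\le A\cap G_i$ are the fundamental
groups of a piece of $X_{i+1}$ and of the piece of $X_i$ below it. Apply Lemma
\ref{lem:extend} and clear denominators, as we may since $G_{i+1}$ is finitely
generated. We obtain an integer $d\ge1$ and a homomorphism
$\psi\colon G_{i+1}\to\Z$ equal to $d\phi$ on $A\cap G_{i+1}$.

By Lemma \ref{lem:formal}, $\psi(G_{i+1+r})\le p^r\Z$. Once $p^r>d$, it follows
that $\phi(A\cap G_{i+1+r})\le p\Z$. Letting $\phi$ run over a finite basis of
$\Hom(A_j,\Z)$, we conclude that $A\cap G_{i+1+r}\le A_{j+1}$ for large $r$.
\end{proof}

\subsection{A splitting over cyclic groups}
It remains to choose the graph of groups to which Theorem \ref{thm:comb} is applied.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
If the underlying graph has no edges, Corollary \ref{cor:free} applies, so assume
that it has one. Let $L\in\mL$. Since $M_L$ has a free torus, $\pi_1(S_L)$ has a
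free basis $s_1,\dots,s_d,u_1,\dots,u_r$ in which the $s_j$ go around the glued
boundary circles. Thus $G_L=\pi_1(S_L)\times\langle t_L\rangle$ is the fundamental
group of a star with $r$ loops at its center. The central vertex and all edges
carry $\langle t_L\rangle$, and the $d$ leaves carry the groups
$\langle s_j,t_L\rangle$ of the gluing tori.

Substitute this graph of groups for each vertex $L$, and merge each leaf with the
adjacent vertex $P$, whose group contains that of the leaf. We obtain a splitting
of $G$ with vertex groups $G_P$ and $\langle t_L\rangle$, in which every edge group
is some $\langle t_L\rangle$. The vertex groups are RFR$p$ by Corollary
\ref{cor:free}.

An edge group in $G_P=\pi_1(S_P)\times\langle t_P\rangle$ is generated by a framing
element $b=st_P^m$. As $\deg P\ge2$, the boundary loop $s$ belongs to a free basis
of $\pi_1(S_P)$. Hence some homomorphism $G_P\to\Z$ sends $b$ to $1$, and
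$\langle b\rangle$ is a retract of $G_P$. Lemma \ref{lem:formal} now gives
hypothesis \eqref{c3} of Theorem \ref{thm:comb} at $P$, while at $L$ it is trivial.
Hypothesis \eqref{c2} holds at $P$ by Proposition \ref{prop:induced}. It then holds
at $L$ by Lemma \ref{lem:formal}, because $\langle t_L\rangle$ is conjugate to a
retract of a neighboring $G_P$. Thus $G$ is RFR$p$.
\end{proof}

The following example explains why we have worked over $\Q$.

\begin{example}
\label{ex:nonsplit}
Take a hexagon with vertices $L_1,P_{12},L_2,P_{23},L_3,P_{13}$. Let each $S_L$ be
a pair of pants and each $S_P$ an annulus, with $k_P=3$ and with plus signs in
\eqref{eq:flip}. The fibers satisfy $t_i+t_j=3t_{ij}$ in $H_1(M,\Z)$, whence
\[
t_1=3(t_1-t_{12}-t_{13}+t_{23}).
\]
But $t_1$ belongs to a basis of $H_1(M_{L_1},\Z)$. So the map
$H_1(M_{L_1},\Z)\to H_1(M,\Z)$ does not split, although the girth is six, contrary
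to \cite[Corollary 9.6]{KS}. As we have just seen, Theorem \ref{thm:graph} is
unaffected.
\end{example}

\section{Boundary manifolds of plane curves}
\label{sect:curves}

Finally, we deduce Theorem \ref{thm:curve}. The decomposition we use is the
standard one (see \cite{Hi} and \cite[Theorem 8.6]{KS}), and we include the
verification for completeness.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $B$ be the large ball, with $\partial B$ transverse to $\mC$. Around each
singular point $P$, choose a small ball $B_P$ in coordinates where $\mC$ is a union
of $d_P\ge2$ lines through the center. Removing the interiors of these balls from
$\mC\cap B$ leaves a compact smooth oriented surface, whose components we call
$S_L$. The balls $B_P$ and thin tubes around the $S_L$ form a regular neighborhood
of $\mC$ in $B$. Hence $M_\mC$ is assembled, along a bipartite graph, from two
kinds of manifolds:
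\begin{itemize}
\item The normal circle bundle $M_L$ of $S_L$. Each $S_L$ reaches $\partial B$,
because $\C^2$ contains no compact complex curve. So $M_L$ has a free torus.
\item The exterior $M_P$ of $d_P$ Hopf fibers in $\partial B_P$. This is a circle
bundle over a sphere with $d_P$ holes, and all its boundary tori are glued.
\end{itemize}
These bundles are oriented and their bases have boundary, so they are trivial.

On a gluing torus, $t_L$ is a meridian of a link component and the Hopf fiber $t_P$
is a longitude. We may therefore frame each side by the fiber of the other, with a
suitable sign, which makes every gluing a flip. The framings on the free tori can
be chosen so that $k_L=0$. Filling $M_P$ along its framing curves produces a
manifold with first homology $\Z/k_P\Z$. That manifold is $\partial B_P\cong S^3$,
so $k_P=\pm1$. Every component of $M_\mC$ thus lies in $\mX$, and Theorem
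\ref{thm:graph} applies.
\end{proof}

\end{document}
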